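# Smoothable singularities that no deformation of a Fano or Calabi-Yau variety removes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that local smoothability does not imply global smoothability for Fano fourfolds with isolated singularities. There is a factorial terminal Fano fourfold of Picard number one whose only singular point is smoothable and unobstructed, and yet survives in every small deformation. More generally, every cone over a Fano manifold persists on some Fano variety, and on some Calabi-Yau variety, once its index is large relative to the degrees of its equations. For cones over hypersurfaces the bound is within a logarithmic factor of the range covered by Tenie's smoothing theorem. For a class of cones with linear syzygies we find the exact threshold: they can always be smoothed globally if and only if they are not terminal.

## 1. Introduction

Suppose that each singular point of a Fano variety $Y$ can be smoothed. Can $Y$ be smoothed? For isolated local complete intersection (lci) singularities, Tenie [Ten] proves that $Y$ deforms to a variety with $1$-rational singularities, which gives a positive answer in dimension three. This paper concerns the singularities left over by such Hodge-theoretic arguments. We work over $\mathbb C$.

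**Definition 1.1.**

(i) A *Fano variety* is a normal projective Gorenstein variety $Y$ with $\omega_Y^{-1}$ ample. A *Calabi-Yau variety* is a normal projective Gorenstein variety with $\omega_Y\cong\mathcal O_Y$ and $H^i(\mathcal O_Y)=0$ for $0<i<\dim Y$.

(ii) Let $E$ be a Fano manifold of dimension $n-1\ge3$, with $-K_E=rH$ for an ample, globally generated line bundle $H$. Exclude $(\mathbb P^{n-1},\mathcal O(1))$. We call
$$V=C(E,H)=\operatorname{Spec}R,\qquad R=\bigoplus_{m\ge0}H^0(E,mH),$$
a *Fano cone of index $r$*. A singular point is *of type $V$* if its germ is analytically isomorphic to the vertex of $V$.

The vertex is an isolated canonical Gorenstein singularity, and it is terminal exactly when $r\ge2$. Its space of first-order deformations is graded, $T^1_V=\bigoplus_m T^1_V(m)$. Elements of $T^1_V(-m)$ perturb an equation of degree $d$ by a term of degree $d-m$.

### 1.1. Statement of main results

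**Theorem 1.2.** *There is a Fano fourfold $Y$ with $\operatorname{Cl}(Y)=\mathbb Z\cdot K_Y$ and $(-K_Y)^4=5$ such that:*

1. *$Y$ has exactly one singular point, the cone over the quintic del Pezzo threefold. This singularity is terminal and smoothable, and its Kuranishi space is smooth.*
2. *Every small deformation of $Y$ has a singular point isomorphic to this one. In particular, $Y$ is not smoothable.*

This is the first case of a general statement.

**Theorem 1.3.** *Let $V=C(E,H)$ be a Fano cone of index $r$. Let $k\ge1$ be such that $T^1_V(-m)=0$ for all $m\ge2^k$. This holds, for instance, if the equations of $V$ have degree less than $2^k$.*

1. *If $r\ge k2^k$, there is a Fano variety $Y$ with exactly one singular point, which is of type $V$.*
2. *If $r\ge k2^{k+1}-1$, there is a Calabi-Yau variety $Y$ with exactly two singular points, both of type $V$.*

*In both cases $Y$ can be chosen so that $\operatorname{Def}(Y)$ is smooth and every small deformation of $Y$ has the same number of singular points, each a cone over a small deformation of $(E,H)$.*

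For $k=1$ the bound in (1) is optimal. Say that $V$ is *linearly presented* if $H$ embeds $E$ as a projectively normal subvariety of $\mathbb P^N$ of codimension at least two, whose ideal is generated by quadrics, with all relations generated by linear ones. Say that $V$ is *extendable* if $E$ is a hyperplane section of a smooth subvariety of $\mathbb P^{N+1}$. Such a cone is smoothable.

**Theorem 1.4.** *Let $V$ be a linearly presented, extendable Fano cone with smooth Kuranishi space. The following are equivalent:*

1. *Every Fano variety all of whose singular points are of type $V$ is smoothable.*
2. *$V$ is not terminal.*

### 1.2. Related work

Namikawa [Nam1] smoothed Fano threefolds with Gorenstein terminal singularities. Friedman and Laza [FL] extended the method to higher dimensions. Tenie proved the following.

**Theorem 1.5** ([Ten, Theorem 1.5]). *A Fano variety of dimension at least three with isolated Du Bois lci singularities deforms to one with $1$-rational singularities. It is smoothable if its singular points are hypersurface singularities that are not $1$-rational.*

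Beyond complete intersections, Namikawa [Nam2] smoothed $\mathbb Q$-factorial Calabi-Yau threefolds whose isolated canonical singularities are smoothable and unobstructed. The preprint [Ima] of Imagi gives the corresponding statement for Fano threefolds. Theorem 1.2 shows that this statement fails in dimension four. Non-smoothable Fano threefolds with non-isolated singularities were found by Petracci [Pet].

Section 4 of [Ten] contains a non-smoothable Calabi-Yau variety of dimension $18$ and a non-smoothable Fano variety of dimension $19$, each with one lci singular point. We borrow from those examples the idea of choosing weights so that the smoothing terms are unavailable.

Our construction is a relative form of Pinkham's deformations of monomial curves [Pin]. For $k=1$ it is a Weierstrass model with its section contracted, a device familiar from Calabi-Yau threefolds (see [Gro]). The implication (2)$\Rightarrow$(1) of Theorem 1.4 adapts the vanishing argument of [Nam1], [FL] and [Ten].

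### 1.3. Consequences and remaining questions

**Corollary 1.6.** *In every dimension $n\ge4$ there is a non-smoothable Fano variety whose only singularity is isolated, terminal and smoothable. In every dimension $n\ge5$ there is a non-smoothable Calabi-Yau variety whose singular locus consists of two such points.*

The cone over a smooth hypersurface of degree $d$ in $\mathbb P^n$ has minimal exponent $\widetilde\alpha=(n+1)/d$. By Theorem 1.5, a Fano variety with only such points is smoothable when $\widetilde\alpha\le2$. In the other direction we have the following.

**Corollary 1.7.** *Let $d\ge2$ and $\widetilde\alpha\ge2\log_2d+3$. Every such cone is the only singularity of a Fano variety all of whose small deformations have a point of multiplicity $d$.*

Thus the singularities left over by Theorem 1.5 can have arbitrarily large multiplicity.

Our results do not settle the smoothing problem. We do not close the logarithmic gap in Corollary 1.7, and we do not decide whether every Fano fourfold with isolated *lci* singularities is smoothable.

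## 2. Preliminaries

### 2.1. Deformations of cones

Let $V=\operatorname{Spec}R$ be a Fano cone of dimension $n$ and index $r$. Kodaira vanishing and Serre duality give $H^i(E,mH)=0$ for $0<i<n-1$ and all $m$. Hence $R$ is Cohen-Macaulay, with $\omega_R\cong R(-r)$. The total space $\widehat V$ of $H^{-1}$ resolves $V$, and its zero section $E$ has discrepancy $r-1$.

We write $\mathbb T^i_X=\operatorname{Ext}^i(\mathbb L_X,\mathcal O_X)$, and $T^i_X$ when $X$ is affine. Schlessinger's depth argument [Sch] gives the following. If $X$ is Cohen-Macaulay of dimension $n$ with isolated singularities, then
$$\mathbb T^i_X\cong H^i(X_{\rm reg},T_{X_{\rm reg}})\qquad\text{for } i\le n-2. \tag{2.1}$$

Let $0\to\mathcal O_E\to\mathcal A\to T_E\to0$ be the Atiyah sequence of $H$. Since $n\ge4$, (2.1) gives
$$T^i_V(m)=H^i(E,\mathcal A\otimes H^m)\qquad(i=1,2). \tag{2.2}$$
In particular $T^1_V(0)=H^1(E,T_E)$.

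The Kuranishi space $S$ of $E$ is smooth, because $H^2(T_E)=0$ by Nakano vanishing. The bundle $H$ and all sections of its powers extend over $S$. So the section rings $R_s$, $s\in S$, form a flat graded family, and its Kodaira-Spencer map is an isomorphism
$$T_0S\xrightarrow{\ \sim\ }T^1_V(0). \tag{2.3}$$

### 2.2. Bounds on weights

Write $R=P/I$ with $P$ a graded polynomial ring. Then $T^1_V$ is a quotient of $\operatorname{Hom}_P(I,R)$. If $I$ is generated in degrees at most $d$, it follows that $T^1_V(-m)=0$ for $m>d$. The following refinement is standard.

**Lemma 2.1.** *If $V$ is linearly presented, then $\operatorname{Hom}_P(I,R)_{-m}=0$, and hence $T^1_V(-m)=0$, for all $m\ge2$.*

*Proof.* Only $m=2$ needs an argument. A homomorphism of degree $-2$ sends the quadrics $q_i$ generating $I$ to constants $c_i$. For each linear relation $\sum\lambda_iq_i=0$ we get $\sum\lambda_ic_i=0$ in $R_1=P_1$. These relations generate all relations, so $q_i\mapsto c_i$ defines a homomorphism $I\to P$ of degree $-2$. Since $I$ has height at least two, $\operatorname{Hom}_P(I,P)=P$. Hence all $c_i$ vanish. ∎

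## 3. Singularities that persist

### 3.1. The construction

**Definition 3.1.** An *admissible curve* is a graded complete intersection
$$A=\mathbb C[u_0,\dots,u_l]/(G_1,\dots,G_l),\qquad\deg u_i=a_i>0,\quad\deg G_j=e_j>0,$$
such that $\operatorname{Spec}A\setminus\{0\}$ is smooth and $\mathbb G_m$ acts freely on it. We let $\nu(A)$ be the number of orbits in $\operatorname{Spec}A\setminus\{0\}$, and put $\varphi(A)=\sum e_j-\sum a_i$.

Equivalently, the $G_j$ cut out $\nu(A)$ reduced points of the weighted projective stack, none of which has a stabilizer. This condition and the number $\nu(A)$ are unchanged by small perturbations of the $G_j$.

Let $V=\operatorname{Spec}R$ be a Fano cone. Choose homogeneous elements $F_j\in R[u_0,\dots,u_l]$ of degree $e_j$ with $F_j\equiv G_j$ modulo $R_+$, and set
$$B=R[u_0,\dots,u_l]/(F_1,\dots,F_l),\qquad W=\operatorname{Spec}B,\qquad Y=\operatorname{Proj}B.$$

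The $G_j$ form a regular sequence. By the graded local criterion for flatness, so do the $F_j$, and $B$ is flat over $R$. A flat, non-negatively graded $R$-module is free, so
$$B\cong R\otimes_{\mathbb C}A\quad\text{as graded $R$-modules.} \tag{3.1}$$

**Proposition 3.2.** *For general $F_j$, the scheme $Y$ is a normal projective variety of dimension $n$ with exactly $\nu(A)$ singular points, all of type $V$. The sheaf $\mathcal O_Y(1)$ is an ample line bundle, and*
$$\omega_Y\cong\mathcal O_Y(\varphi(A)-r),\qquad H^i(\mathcal O_Y(m))=0\quad(0<i<n,\ m\in\mathbb Z).$$

*Proof.* The group $\mathbb G_m$ acts freely on $V\setminus\{0\}$ and on $\operatorname{Spec}A\setminus\{0\}$, hence on $W\setminus\{0\}$. So $W\setminus\{0\}\to Y$ is a $\mathbb G_m$-torsor, and $\mathcal O_Y(1)$ is invertible.

The ring $B$ is Gorenstein of dimension $n+1$, with $\omega_B\cong B(\varphi(A)-r)$. This gives the formula for $\omega_Y$, the vanishing, and the equality $B=\bigoplus_m H^0(\mathcal O_Y(m))$. In particular $Y$ is connected.

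We may add to $F_j$ any element of $R_{e_j}$, and these elements have no common zero on $V\setminus\{0\}$. Therefore the universal zero locus of the $F_j$ is smooth over the complement of the vertex. By generic smoothness, a general $W$ is nonsingular away from the fibre $\operatorname{Spec}A$ over the vertex.

Now let $w\ne0$ be a point of this fibre. The flat map $W\to V$ has smooth fibre at $w$, so it is smooth there, of relative dimension one. Near $w$ the fibre is the orbit of $w$. Choose $i$ with $u_i(w)\ne0$. The slice $\{u_i=u_i(w)\}\subset W$ is transverse to the orbit, so at $w$ it is étale over both $V$ and $Y$. Thus the image of $w$ in $Y$ is a point of type $V$.

Finally, $Y$ is Cohen-Macaulay with isolated singularities, hence normal. ∎

### 3.2. The deformations of $Y$

The next result is the main step. It rests on the fact that a local deformation of weight $-m$ can only be realized on $Y$ with a coefficient in $A_m$.

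**Theorem 3.3.** *In the situation of Proposition 3.2, assume that*
$$T^1_V(-m)\otimes A_m=0\qquad\text{for all }m>0. \tag{3.2}$$
*Then $\operatorname{Def}(Y)$ is smooth, and every small deformation of $Y$ is obtained by deforming $(E,H)$ and the $F_j$. It therefore has exactly $\nu(A)$ singular points, each a cone over a small deformation of $(E,H)$.*

*Proof.* Let $M$ be the germ at $(0,F_1,\dots,F_l)$ of the vector bundle over $S$ with fibre $\bigoplus_jR_s[u_0,\dots,u_l]_{e_j}$. It is smooth. It parametrizes a flat graded deformation of $B$, and hence a deformation of $Y$. The Kodaira-Spencer map factors as
$$T_0M\longrightarrow T^1_W(0)\longrightarrow\mathbb T^1_Y.$$
We show that both arrows are surjective.

For the second arrow, let $Y'$ be a first-order deformation of $Y$. Since $H^2(\mathcal O_Y)=0$, the bundle $\mathcal O_Y(1)$ extends to $Y'$. Since $H^1(\mathcal O_Y(m))=0$ for all $m$, its section ring is a flat graded deformation of $B$, and this deformation induces $Y'$.

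For the first arrow, use the exact sequence of cotangent cohomology for $\mathbb C\to R\to B$:
$$T^1(B/R,B)\longrightarrow T^1_W\longrightarrow T^1(R/\mathbb C,B).$$
Because $B$ is a complete intersection over $R$, the degree zero part of the left term is a quotient of $\bigoplus_jB_{e_j}$. Its image is therefore spanned by the directions in $M$ that fix $E$ and vary the $F_j$.

By (3.1), the right term is $T^1_V\otimes_{\mathbb C}A$. By (3.2), its degree zero part is
$$\bigoplus_{m\ge0}T^1_V(-m)\otimes A_m=T^1_V(0).$$
The composite $T_0M\to T^1_V(0)$ is the projection to $T_0S$ followed by (2.3), so it is onto. Hence $T_0M\to T^1_W(0)$ is onto.

It follows that the classifying map $M\to\operatorname{Def}(Y)\subset\mathbb T^1_Y$ is a submersion to $\mathbb T^1_Y$. Thus $\operatorname{Def}(Y)$ is smooth and is covered by $M$.

For a nearby point of $M$, the reductions of the equations modulo $(R_s)_+$ still define an admissible curve with $\nu(A)$ orbits. The slice argument of Proposition 3.2, applied in the family, identifies a neighbourhood of each singular point of $Y$ with the family of cones $C(E_s,H_s)$. No other singularities appear, since smoothness is an open condition. ∎

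### 3.3. Admissible curves with long gaps

*Proof of Theorem 1.3.* Set
$$a_0=2^k,\qquad a_i=2^k+2^{k-i}\quad(1\le i\le k),$$
and let $A$ be defined by
$$G_1=u_1^2-u_0^3,\qquad G_i=u_i^2-u_0u_{i-1}\quad(2\le i\le k).$$
Each $G_i$ is homogeneous of degree $2a_i$.

If $u_0=0$ at a point of $\operatorname{Spec}A$, then all the $u_i$ vanish there. If $u_0\ne0$, then none of them vanishes. In that case the matrix $(\partial G_i/\partial u_j)_{1\le i,j\le k}$ is triangular and invertible, and the stabilizer is trivial because $\gcd(a_0,a_k)=1$. So $A$ is admissible.

There are $2^k$ solutions with $u_0=1$, and $\mu_{2^k}$ permutes them freely. Hence $\nu(A)=1$. Moreover,
$$\varphi(A)=\sum_{i=1}^ka_i-a_0=k2^k-1.$$

All generators of $A$ have degree at least $2^k$, so $A_m=0$ for $0<m<2^k$. Together with the hypothesis on $T^1_V$, this gives (3.2). If $r\ge k2^k$, then $\omega_Y^{-1}=\mathcal O_Y(r-k2^k+1)$ is ample. Proposition 3.2 and Theorem 3.3 now prove (1).

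For (2), put $c=r-\varphi(A)$, so that $c\ge k2^k$. Since $\omega_A\cong A(\varphi(A))$, the module $H^1_{A_+}(A)$ vanishes in degrees greater than $\varphi(A)$. Hence $A_m\cong\mathbb C$ for $m>\varphi(A)$, and there is a monomial $g$ of degree $2c$. Put
$$A'=A[u_{k+1}]/(u_{k+1}^2-g),\qquad\deg u_{k+1}=c.$$
On the orbit $\operatorname{Spec}A\setminus\{0\}\cong\mathbb G_m$ we have $g=t^{2c}$, so its preimage consists of two free orbits. Thus $A'$ is admissible, with $\nu(A')=2$ and $\varphi(A')=\varphi(A)+c=r$.

As $c\ge2^k$, condition (3.2) holds for $A'$. Proposition 3.2 shows that the resulting variety is Calabi-Yau, and Theorem 3.3 applies. ∎

### 3.4. The fourfold and the corollaries

*Proof of Theorem 1.2.* Let $E=\operatorname{Gr}(2,5)\cap\mathbb P^6$ be the quintic del Pezzo threefold. We use the following classical facts: $\operatorname{Pic}E=\mathbb ZH$, $-K_E=2H$, $H^3=5$, and $E$ is unique up to isomorphism.

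The cone $V$ is defined by the $4\times4$ Pfaffians of a skew $5\times5$ matrix of linear forms, whose rows generate the relations. So $V$ is linearly presented. By the Buchsbaum-Eisenbud theorem [BE], every deformation of $V$ comes from deforming this matrix, so $V$ is unobstructed. It is the zero fibre of a flat linear projection from the cone over $\operatorname{Gr}(2,5)$ to $\mathbb C^3$. The general fibre misses the vertex and is smooth, so $V$ is smoothable.

By Lemma 2.1 we may take $k=1$. The variety $Y$ is then a general hypersurface
$$Y=\{u_1^2-u_0^3+(\text{terms in }R_+[u_0,u_1])=0\}\subset\mathbf P=\operatorname{Proj}R[u_0,u_1]$$
of degree $6$, where $\deg u_0=2$ and $\deg u_1=3$. We have $\omega_Y^{-1}=\mathcal O_Y(1)$ and $(-K_Y)^4=5\cdot6/(2\cdot3)=5$. Theorem 3.3 and the uniqueness of $E$ give (2).

The ring $R[u_0,u_1]$ is factorial, so $\operatorname{Cl}(\mathbf P)=\mathbb Z\cdot\mathcal O(1)$. The line bundle $\mathcal O_{\mathbf P}(6)$ is ample and globally generated. Ravindra and Srinivas [RS] prove that, on a normal projective variety of dimension at least four, restriction to a general member of such a linear system is an isomorphism on class groups. After rescaling $u_0$ and $u_1$, a general member has the form above. Hence $\operatorname{Cl}(Y)=\mathbb Z\cdot K_Y$. ∎

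*Proof of Corollary 1.6.* The Segre variety $\mathbb P^a\times\mathbb P^a$, $a\ge2$, is arithmetically Cohen-Macaulay, and its ideal of $2\times2$ minors has linear relations. These properties pass to general linear sections. The cones over such sections are smoothable, by the projection argument used above.

A section of codimension one gives $n=2a$ and $r=a$. For $a\ge3$, a section of codimension two gives $n=2a-1$ and $r=a-1$. We obtain $r\ge2$ for every $n\ge4$, and $r\ge3$ for every $n\ge6$. For $n=5$, a codimension two section of $\operatorname{Gr}(2,5)$ has $r=3$. Now apply Lemma 2.1 and Theorem 1.3 with $k=1$. ∎

*Proof of Corollary 1.7.* Take $k=\lfloor\log_2d\rfloor+1$, so that $d<2^k\le2d$. Then
$$r=n+1-d=(\widetilde\alpha-1)d\ge2kd\ge k2^k.$$
Apply Theorem 1.3(1). The nearby cones have multiplicity $H^{n-1}=d$. ∎

## 4. Smoothing cones of index one

We first show that local deformations of sufficiently negative weight always lift.

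**Proposition 4.1.** *Let $Y$ be a Fano variety whose singular points are Fano cones $V_i$ of index $r_i$. Then:*

1. *The map $\mathbb T^1_Y\to\bigoplus_i\bigoplus_{m\ge r_i}T^1_{V_i}(-m)$ is surjective.*
2. *If every $V_i$ has smooth Kuranishi space, then so does $Y$.*

*Proof.* Let $\pi:\widehat Y\to Y$ be the resolution given locally by $\widehat V_i\to V_i$, with exceptional divisor $D=\sum E_i$. Put
$$\mathcal G=\Omega^{n-1}_{\widehat Y}(\log D)(-D)\otimes\pi^*\omega_Y^{-1}\cong T_{\widehat Y}(-\log D)\Big(\sum_i(r_i-1)E_i\Big).$$
Steenbrink's vanishing theorem [Ste] states that $H^q(\Omega^p_{\widehat Y}(\log D)(-D)\otimes\pi^*L)=0$ for $L$ ample on $Y$ and $p+q>n$. In particular $H^2(\mathcal G)=0$. By (2.1) and the local cohomology sequence, the map $\mathbb T^1_Y\to H^2_D(\mathcal G)$ is surjective, and the map $\mathbb T^2_Y\to H^3_D(\mathcal G)$ is injective.

On $\widehat V_i$, the bundle $T(-\log E_i)$ is the pullback of the Atiyah bundle $\mathcal A_i$. Therefore
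$$H^j(\widehat V_i,\mathcal G)=\bigoplus_{m\ge1-r_i}H^j(E_i,\mathcal A_i\otimes H_i^m),$$
while the cohomology of $\widehat V_i\setminus E_i$ is the same sum taken over all $m$. By (2.2),
$$H^{j+1}_{E_i}(\mathcal G)=\bigoplus_{m\ge r_i}T^j_{V_i}(-m)\qquad(j=1,2).$$
Under these identifications, the two maps above are given by restricting to the germs and projecting to the indicated weights. This proves (1).

It also shows that $\mathbb T^2_Y\to\bigoplus_iT^2_{V_i}$ is injective. A global obstruction class restricts to the local obstruction classes, and these vanish under the hypothesis of (2). So $Y$ is unobstructed. ∎

**Lemma 4.2.** *Let $V$ be linearly presented, and let $E$ be the section $\{t=0\}$ of a smooth variety $E'\subset\mathbb P^{N+1}$. Let $\theta\in T^1_V(-1)$ be the Kodaira-Spencer class of the function $t$ on the cone over $E'$. Any one-parameter deformation of the vertex whose Kodaira-Spencer class has component $\theta$ in weight $-1$ is a smoothing.*

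*Proof.* Since $E$ is arithmetically Cohen-Macaulay, so is $E'$. Thus the cone over $E'$ is a flat graded deformation of $V$ with $\deg t=1$, and $\theta$ is defined.

Let $\mathcal X\subset(\mathbb C^{N+1}\times\mathbb C,0)$ be the given deformation. It is defined by lifts $Q_i(x,t)$ of the quadrics $q_i(x)$. The coefficients of $t$ define an element of $\operatorname{Hom}(I,\mathcal O_{V,0})$, whose component of degree $-2$ vanishes by Lemma 2.1. Hence the $Q_i$ have no linear terms. Write their quadratic parts as
$$\overline Q_i=q_i(x)+t\ell_i(x)+c_it^2.$$

By flatness, each linear relation among the $q_i$ lifts to a relation among the $Q_i$. Its terms of degree three give a relation among the $\overline Q_i$. So the $\overline Q_i$ define a flat graded deformation of $V$, and its first-order class is $\theta$.

After a substitution $x\mapsto x+ta$, the $\ell_i$ agree with those of the cone over $E'$. The constants $c_i$ of the two deformations then differ by an element of $\operatorname{Hom}_P(I,R)_{-2}=0$. Thus the $\overline Q_i$ define the cone over $E'$.

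The tangent cone of $\mathcal X$ is a closed subscheme of this integral cone and has the same dimension, so the two coincide. The blow-up of $\mathcal X$ at the origin therefore has the smooth Cartier exceptional divisor $E'$, and so it is smooth along $E'$. Hence $\mathcal X$ has an isolated singularity, and its general fibre is smooth. ∎

*Proof of Theorem 1.4.* Suppose that $V$ is terminal, so that $r\ge2$. Lemma 2.1 and Theorem 1.3(1), with $k=1$, give a non-smoothable Fano variety whose only singular point is of type $V$.

Suppose instead that $r=1$, and let $Y$ be a Fano variety whose singular points are all of type $V$. By Proposition 4.1(1), some class in $\mathbb T^1_Y$ has component $\theta$ in weight $-1$ at every singular point. By Proposition 4.1(2), this class is tangent to an arc in $\operatorname{Def}(Y)$. By Lemma 4.2, the arc smooths every singular point of $Y$. ∎
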